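\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Pack}{\mathcal{P}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Fractal sets of embedded eigenvalues]{A square root law for fractal sets of embedded eigenvalues of perturbed Stark type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $Hu=-u''-x^{\alpha}u+qu$, $0<\alpha<2$, let $P$ be the set of energies that admit an $L^2(\R^+)$ solution. For $\alpha>\frac23$, Liu produced $N$ particular such energies with $\limsup x^{1-\alpha/2}|q|=O(\sqrt{N\ln N})$. We show that the true order $\sqrt N$ is the zero-dimensional case of a law that holds in every dimension $0\le d\le1$. If $a=\limsup x^{(2-\alpha)(2-d)/4}|q|$, then the $d$-dimensional Hausdorff measure of $P$ is $O(a^2)$, and this order is attained. For $d<1$, every $F_\sigma$ set of $d$-dimensional packing measure less than $m$ is exactly the set $P$ of a smooth potential with $a=O(\sqrt m)$. For $0<d<1$, neither measure can be replaced by the other.
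\end{abstract}
\maketitle

\section{Introduction}
We study the Stark type operators
\[
Hu=-u''-x^{\alpha}u+qu,\qquad 0<\alpha<2,
\]
on $L^2(\R^+)$, where $q$ is real, locally integrable and tends to zero at infinity. The value $\alpha=1$ corresponds to a constant electric field. The essential spectrum is $\R$, so all eigenvalues are embedded. Collecting them over all boundary conditions at $0$, we obtain
\[
P=\{E\in\R:\ -u''-x^{\alpha}u+qu=Eu\text{ has a nonzero solution in }L^2(\R^+)\}.
\]
Put $a=\limsup_{x\to\infty}x^{1-\alpha/2}|q(x)|$. The following two results are due to Liu.

\begin{theorem}\cite[Theorem 1.5]{Liu1}\label{Tliu1}
One has $a\ge\frac{2-\alpha}{\sqrt2}(\#P)^{1/2}$.
\end{theorem}

\begin{theorem}\cite[Theorems 1.3 and 1.4]{Liu2}\label{Tliu2}
If $\frac23<\alpha<2$ and $N\ge2$, some potential has $\#P=N$ and $a\le48(2-\alpha)\sqrt{N\ln N}$. For all $0<\alpha<2$ and $\varepsilon>0$, any $N$ given energies can be placed in $P$, with given boundary conditions, by a potential with $a\le(2-\alpha+\varepsilon)N$.
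\end{theorem}

Liu conjectured that the exponent $\frac12$ is correct for all $\alpha$ when the energies may be chosen, and that the exponent $1$ is needed when they are prescribed. Both theorems concern the decay rate $x^{\alpha/2-1}$, at which $P$ is finite. We ask the corresponding questions for slower decay as well.

{\bf Question 1:} Given a bound on $|q|$ at infinity, how large can $P$ be?

{\bf Question 2:} Given a set $K$, finite or not, how small can $q$ be if $P=K$?

It is convenient to use the variable
\[
t=\frac{x^{1-\alpha/2}}{2-\alpha}.
\]
A \emph{gauge} is a nondecreasing function $g:(0,\infty)\to(0,\infty)$ such that $g(r)/r$ is nonincreasing. Let $\Haus^g$ and $\Pack^g$ be the Hausdorff and packing measures for which an interval $J$ has weight $g(|J|)$, and define
\[
a_g(q)=\limsup_{x\to\infty}\ t\sqrt{g(1/t)}\,|q(x)|.
\]
For $g(r)=r^d$, $0\le d\le1$, we write $\Haus^d$, $\Pack^d$ and $a_d$. Thus
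\[
a_d(q)=(2-\alpha)^{\frac d2-1}\limsup_{x\to\infty}x^{\frac{(2-\alpha)(2-d)}4}|q(x)|.
\]
Both $\Haus^0$ and $\Pack^0$ are the counting measure, and $a_0=a/(2-\alpha)$. Throughout, $C$ and $c$ denote positive absolute constants. In particular, they do not depend on $\alpha$ or $g$.

Our first result extends Theorem \ref{Tliu1}, up to the constant, to every gauge.

\begin{theorem}\label{Tupper}
For every gauge $g$ and every $q$,
\[
\Haus^g(P)\le C\,a_g(q)^2.
\]
\end{theorem}

Our main result is a converse for prescribed sets. Note that $P$ is always an $F_\sigma$ set.

\begin{theorem}\label{Tmain}
Let $g$ be a gauge and let $K\subset\R$ satisfy $\Pack^g(K)<m<\infty$.
\begin{enumerate}
\item Suppose that $K$ is an $F_\sigma$ set, and that $r^d=O(g(r))$ as $r\to0$ for some $0\le d<1$. Then there is $q\in C^\infty[0,\infty)$ with
\[
P=K,\qquad a_g(q)\le C(1-d)^{-3/2}\sqrt m.
\]
\item If $K$ is a Borel set, then there is $q\in C^\infty[0,\infty)$ with
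\[
P\subset K,\qquad \Haus^g(K\setminus P)=0,\qquad a_g(q)\le C\sqrt m.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
Let $0<\alpha<2$.
\begin{enumerate}
\item Every set of $N$ real numbers is the set $P$ of a smooth potential with $a\le C(2-\alpha)\sqrt N$.
\item Let $0\le d\le1$ and $A>0$, with $A\ge C$ if $d=0$. Then
\[
cA^2\le\sup\{\Haus^d(P):a_d(q)\le A\}\le CA^2.
\]
In particular, if $\frac{2-\alpha}4\le\beta\le\frac{2-\alpha}2$, the largest Hausdorff dimension of $P$ for $q=O(x^{-\beta})$ is $2-\frac{4\beta}{2-\alpha}$.
\end{enumerate}
\end{corollary}

Part (1) is the case $g\equiv1$ of Theorem \ref{Tmain}. It removes the logarithm, the restriction on $\alpha$ and the special choice of energies from the first statement of Theorem \ref{Tliu2}. It confirms the first of Liu's conjectures and refutes the second.

More generally, for sets and gauges as in Theorem \ref{Tmain}(1), we obtain
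\begin{equation}\label{sandwich}
c\sqrt{\Haus^g(K)}\le\inf\{a_g(q):P=K\}\le C(1-d)^{-3/2}\sqrt{\Pack^g(K)}.
\end{equation}
This answers Question 2 up to a constant whenever the two measures of $K$ are comparable. For example, when $\alpha=1$ the middle third Cantor set equals $P$ for some $q=O(x^{-\beta})$ with $\beta=\frac12-\frac{\ln2}{4\ln3}$, and for no $q=o(x^{-\beta})$. One might hope that one of the two measures serves on both sides of \eqref{sandwich}. This is false.

\begin{theorem}\label{Tneither}
Let $0<d<1$.
\begin{enumerate}
\item There is a compact set of Hausdorff dimension zero that is not contained in $P$ for any $q$ with $a_d(q)<\infty$.
\item There is a smooth $q$ with $a_d(q)=0$ and $\Pack^d(P)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item Theorem \ref{Tmain}(1) fails for $g(r)=r$. Since the essential spectrum is $\R$, the set $P$ contains no interval, by a theorem of Hartman and Wintner \cite{HW}.
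\item We do not prescribe boundary conditions, and we do not find the best constants. Nor do we determine the infimum in \eqref{sandwich} when the two measures of $K$ are far apart.
\end{itemize}
\end{remark}

Let us describe earlier work. Countable sets of eigenvalues were embedded for Stark type operators by Naboko and Pushnitskii \cite{NP} and by Liu \cite{Liu1}, with decay arbitrarily close to $x^{\alpha/2-1}$. For $\alpha=1$, Christ and Kiselev \cite{CK} showed that $x^{-1/4}$, which is our case $d=1$, is the threshold for the survival of the absolutely continuous spectrum. For $-D^2+V$ with $V=O(x^{-\beta})$, Kiselev, Last and Simon \cite{KLS} bounded the sum of the positive eigenvalues when $\beta=1$. When $\frac12<\beta<1$, Remling \cite{Rem1} proved that WKB asymptotics hold outside a set of dimension at most $2(1-\beta)$, and this bound on the exceptional set is sharp \cite{Rem2,KR}. For abstract rank one perturbations, del Rio and Simon \cite{dRS} realized every bounded measurable set, up to a null set, as the analogue of $P$.

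As in \cite{Liu2,Rem2}, we use sums of Wigner--von Neumann type functions with random coefficients, and as in \cite{Liu1} we glue pieces together. We truncate the sums to avoid the logarithm, an idea familiar from \cite{dLKK}. The main difficulty is that near $t=T$ one needs a frequency for each point of a $1/T$-net of $K$. Their number, and with it $\int_T^{2T}|q|\,dt$, may be a power of $T$, so the asymptotic integration of \cite{Liu2} does not apply. Instead, we bound the transfer matrices by Gaussian concentration. We control their phases by a local trace inequality, in the spirit of Deift and Killip \cite{DK} and Killip \cite{Kil}, which also gives Theorem \ref{Tupper}. Finally, negative moments allow us to treat uncountably many energies at once.

\section{Preparations}
Fix $R\ge1$. The phrase ``$T$ is large'' means $T\ge T_0(\alpha,R)$. Constants in $O(\cdot)$ may depend on $\alpha$ and $R$, and in Sections \ref{Sasy} and \ref{Sproof} on all fixed data. Consider
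\begin{equation}\label{eq}
-u''-x^\alpha u+qu=zu,\qquad |z|\le8R.
\end{equation}
A real $E$ belongs to $P$ if and only if $\sup_X\min_u\int_0^Xu^2dx<\infty$, where the minimum is over real solutions with $u(0)^2+u'(0)^2=1$. Hence $P$ is an $F_\sigma$ set. For the random potentials below, this also shows that the condition $E\in P$ is jointly measurable.

A dot denotes $d/dt$. Put $v=x^\alpha=((2-\alpha)t)^\nu$, where $\nu=\frac{2\alpha}{2-\alpha}$, so that $dx=2\sqrt v\,dt$. For large $t$ let
\[
k=\sqrt{v+z},\qquad\rho=\frac{\sqrt v}{k},\qquad\Phi(t,z)=\int k\,dx,\qquad q_0=k^{1/2}(k^{-1/2})'',
\]
where $\Phi$ vanishes at a chosen base point. We have
\begin{equation}\label{symbols}
\dot\Phi=2v+\int_0^z\rho(t,\zeta)\,d\zeta,\qquad t^n\partial_t^n(\rho-1)\to0\quad(n\ge0),\qquad t^2q_0\to0
\end{equation}
as $t\to\infty$, uniformly for bounded $z$.

The functions $k^{-1/2}e^{\pm i\Phi}$ solve \eqref{eq} with $q=q_0$. Define $Z$ and $Y=(e^{-i\Phi}Z_1,e^{i\Phi}Z_2)$ by
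\[
u=k^{-1/2}(Z_1+Z_2),\qquad u'=ik^{1/2}(Z_1-Z_2)+(k^{-1/2})'(Z_1+Z_2).
\]
By variation of constants, \eqref{eq} becomes
\begin{equation}\label{sys}
\dot Y=-ip\begin{pmatrix}1&e^{-2i\Phi}\\-e^{2i\Phi}&-1\end{pmatrix}Y,\qquad p=\rho\,(q-q_0).
\end{equation}
Let $M(t,s;z)$ be the transfer matrix of \eqref{sys} from $s$ to $t$. For a $t$-interval $I=[s_0,s_1]$ put
\[
M(I,z)=M(s_1,s_0;z),\qquad S(I,z)=\sup_{s,t\in I}\|M(t,s;z)\|.
\]
We have $\det M=1$ and $\|M(I,\bar z)\|=\|M(I,z)\|$. For real $z=E$, we have $M_{11}=\overline{M_{22}}$ and $M_{21}=\overline{M_{12}}$, so
\[
\|M\|=\|M^{-1}\|=|M_{22}|+|M_{12}|,\qquad0\le\ln\|M\|\le|M_{12}|.
\]
Real solutions correspond to $Y=(y,\bar y)$. On these, $M$ acts by
\[
M\cdot y=M_{11}y+M_{12}\bar y,
\]
which is a real linear map of $\C$ with determinant $1$ and norm $\|M\|$. A change of base point conjugates this map by a rotation.

\begin{lemma}\label{Lbasic}
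Let $T$ be large, $|q|\le1$ for $t\ge T$, and $E\in[-2R,2R]$.
\begin{enumerate}
\item A real solution $u$ is in $L^2(\R^+)$ if and only if $\int_T^\infty|y|^2dt<\infty$. In particular, $E\in P$ implies $\int_T^\infty\|M(t,T;E)\|^{-2}dt<\infty$.
\item If $I$ and the base point lie in a subinterval of $[T,\infty)$ of length $\tau$, then $\|\partial_EM(t,s;E)\|\le C\tau S(I,E)^2$ for $s,t\in I$.
\item Let $I\subset[T,\infty)$ and $|I|\le\tau$. If $X\subset[-2R,2R]$ is an interval with $|X|\ge1/(\lambda\tau)$ and $\max_XS(I,\cdot)\ge\lambda$, then $\int_XS(I,E)^{12}dE\ge c\lambda^{11}/\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $u^2dx=8\rho|y|^2\cos^2\theta\,dt$ with $\theta=\Phi+\arg y$. Also $|\dot y|\le C|y|$ and $\dot\theta=2v+O(1)$. On each unit interval, therefore, $|y|$ varies by a bounded factor and $\int\cos^2\theta\,dt\ge c$. This proves (1).

The coefficients of the system for $Z$ involve only $\dot\Phi$ and $p$, whose $E$-derivatives are bounded by $C$. Moreover $|\partial_E\Phi|\le2\tau$ on $I$. So (2) follows from Duhamel's formula. By (2), $1/S(I,\cdot)$ is $C\tau$-Lipschitz. Thus in (3) we have $S\ge\lambda/2$ on a subinterval of $X$ of length $c/(\lambda\tau)$.
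\end{proof}

\begin{lemma}\label{Lbessel}
Let $T$ be large and $I\subset[T,2T]$, $|I|=\ell$. Let $E_1,\dots,E_N\in[-R,R]$ have mutual distances greater than $1/(10\ell)$. If $A_j\in C_c^\infty(I)$ and $|A_j^{(n)}|\le\ell^{-n}$ for $n=0,1,2$, then
\[
\int_I\Big|\sum_jh_jA_j(t)e^{2i\Phi(t,E_j)}\Big|^2dt\le C\ell|h|^2,\qquad h\in\C^N.
\]
\end{lemma}
\begin{proof}
For distinct $E,E'\in[-2R,2R]$, let $\psi=2\Phi(\cdot,E')-2\Phi(\cdot,E)$. By \eqref{symbols},
\begin{equation}\label{psi}
|\partial_t^n(1/\dot\psi)|\le\ell^{-n}|E-E'|^{-1}\quad\text{on }I,\qquad n=0,1,2.
\end{equation}
Two integrations by parts bound the $(j,l)$ entry of the Gram matrix by $C\ell(1+\ell|E_j-E_l|)^{-2}$. Now apply Schur's test.
\end{proof}

For $F\subset\R$, let $N(F,r)$ be the largest number of points of $F$ with mutual distances greater than $r$. It is subadditive in $F$ and unchanged by taking the closure. The packing premeasure of $F$ is at least $\limsup_{r\to0}g(r)N(F,r)$. Hence, if $\Pack^g(K)<m$, there are compact sets $F_j$ with
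\begin{equation}\label{cover}
K\subset\bigcup_jF_j,\qquad\sum_j\limsup_{r\to0}g(r)N(F_j,r)<m.
\end{equation}
Since $g(2r)\le2g(r)$, it follows that $\Haus^g(K)\le2m$.

\section{A local trace inequality}

\begin{proposition}\label{Ptrace}
Let $T$ be large, $I=[s_0,s_1]\subset[T,\infty)$, and $|q|\le1$ on $I$. Put $Q=\int_I(q^2+t^{-4})\,dt$ and $M=M(I,\cdot)$. Then
\begin{enumerate}
\item $\int_{-4R}^{4R}\ln|M_{22}(E)|\,dE\le CQ$;
\item for $0<\eta<1$, the set of $E\in[-2R,2R]$ with $|e^{-i\int_Ip\,dt}M_{22}(E)-1|>\eta$ has Lebesgue measure at most $CQ/\eta$;
\item if $\ell=|I|\ge1$ and $\mu$ is a finite measure on $[-R,R]$, then
\[
\int\ln\|M\|\,d\mu\le C\mu(\R)+CQ\ell\sup_{|J|=1/\ell}\mu(J),
\]
where $J$ runs over intervals.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $s_0$ as the base point. Let $\Im z\ge0$, and consider the solution with $Y(s_0)=(w_0,1)$, where $|w_0|\le\frac12$. We have
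\[
\Im(u'\bar u)=|Z_1|^2-|Z_2|^2+o(1)|Z|^2,\qquad(\Im(u'\bar u))'=-|u|^2\Im z,
\]
where $o(1)$ is uniform as $T\to\infty$. So $\Im(u'\bar u)$ starts negative and stays negative. Hence
\begin{equation}\label{cone}
|Z_1|<2|Z_2|\quad\text{on }I.
\end{equation}
Take $w_0=0$ and $w=Z_1/Z_2$. Then $\dot w=2i\dot\Phi w-ip(1+w)^2$ and $\dot Y_2=ip(1+w)Y_2$. Thus
\[
M_{22}(z)=\exp\Big(\mathcal L(z)+i\int_Ip\,dt\Big),\qquad\mathcal L(z)=i\int_Ipw\,dt.
\]
The function $\mathcal L$ is analytic near the closed upper half of the disc $|z|\le8R$. On the real axis, $\Re\mathcal L=\ln|M_{22}|\ge0$. By \eqref{symbols}, $2\Im\dot\Phi\ge\Im z$, so
\[
|w(t)|\le9\int_{s_0}^te^{-(t-s)\Im z}|p(s)|\,ds.
\]
Young's inequality gives $|\mathcal L(z)|\le CQ/\Im z$.

For $r\in\{4R,8R\}$ let $\omega_r(z)=1-z^2/r^2$. On the upper semicircle of radius $r$ we have $|\omega_r|=2\Im z/r$, and so $|\omega_r\mathcal L|\le CQ/R$. Cauchy's theorem for $\omega_{8R}\mathcal L$ now gives (1).

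Let $\varphi=\ln|M_{22}|$ on $[-4R,4R]$, and $\varphi=0$ elsewhere. Let $|z|\le2R$ and $\Im z>0$. Write Cauchy's formula for $\omega_{4R}\mathcal L$ at $z$ in the half-disc of radius $4R$. Subtract the conjugate of the same integral at $\bar z$, which vanishes. The arcs contribute at most $CQ/R$. Using (1), $|\omega_{4R}(z)|\ge\frac34$ and $|\omega_{4R}(s)-\omega_{4R}(z)|\le C|s-z|/R$, we obtain
\begin{equation}\label{cauchy}
\Big|\mathcal L(z)-\frac1{\pi i}\int\frac{\varphi(s)}{s-z}\,ds\Big|\le\frac{CQ}R.
\end{equation}
If the right side exceeds $\eta/4$, then (2) is trivial. Otherwise (2) follows from (1) and Kolmogorov's weak type $(1,1)$ inequality for the Hilbert transform.

For (3), let $|z|\le2R$ and $0<\Im z\le1/\ell$. Then $|\Im\Phi|\le C$ on $I$ and $|\Im\int_Ip\,dt|\le C$. By \eqref{cone},
\[
|M_{11}w_0+M_{12}|<C|M_{21}w_0+M_{22}|\qquad\text{for all }|w_0|\le\tfrac12.
\]
The right side does not vanish, so $|M_{21}|\le2|M_{22}|$, and then $\|M\|\le C|M_{22}|$. Let $\Pi_s$ be the Poisson kernel at height $s$. By \eqref{cauchy},
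\[
\ln\|M(\bar z)\|=\ln\|M(z)\|\le C+CQ/R+(\Pi_{\Im z}*\varphi)(\Re z).
\]
Since $\ln\|M\|$ is subharmonic, averaging over the disc of radius $1/\ell$ about $E\in[-R,R]$ gives
\[
\ln\|M(E)\|\le C+CQ/R+C(\Pi_{1/\ell}*\varphi)(E).
\]
Both $\mu(\R)/R$ and $\|\Pi_{1/\ell}*\mu\|_\infty$ are at most $C\ell\sup_{|J|=1/\ell}\mu(J)$. Integrating against $\mu$ proves (3).
\end{proof}

\section{Transfer matrices for a class of random linear systems}
In this section $\|\cdot\|_n$ is the $L^n$ norm on the probability space. Let $\gamma=(\gamma_1,\dots,\gamma_N)$ consist of independent standard complex Gaussian variables, $\E|\gamma_j|^2=1$. We use two standard facts about real functions $f$ of $\gamma$; see \cite{Led}. If $f$ is $\lambda$-Lipschitz, then $\Prob(f-\E f\ge s)\le e^{-s^2/(2\lambda^2)}$ for $s>0$, and hence $\|f-\E f\|_n\le C\sqrt n\,\lambda$. Also, the Poincar\'e inequality $\E|f-\E f|^2\le\E|\nabla f|^2$ holds.

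Let $I=[s_0,s_1]$, $\ell$ and $E_1,\dots,E_N$ be as in Lemma \ref{Lbessel}, with $N\ge1$ and base point $s_0$. Let $\Lambda\ge1$, and assume that
\begin{equation}\label{size}
\varepsilon:=\Lambda\sqrt N/\ell\le T^{-1/2}\ln T.
\end{equation}
In particular $\ell\ge1$. Fix $\chi_0\in C_c^\infty(0,1)$ with $0\le\chi_0\le1$ and $\int\chi_0=\frac12$, and put $\chi(t)=\chi_0((t-s_0)/\ell)$. Define
\[
G_h(t)=\sum_jh_je^{2i\Phi(t,E_j)},\qquad G=G_\gamma,\qquad F(w)=w\Big(1+\frac{|w|^2}{\Lambda^2N}\Big)^{-1/2}.
\]
The map $F$ is $1$-Lipschitz, commutes with rotations, and satisfies $|F|\le\Lambda\sqrt N$.

Put $\Phi_0=\Phi(\cdot,0)$, $\tilde G=e^{-2i\Phi_0}G$ and $n_0=\lceil2+2/\nu\rceil$. Let $\mathcal G$ be the event that
\[
|\tilde G^{(n)}|\le\sqrt N\,T^{\nu/2}\quad\text{on }I,\qquad1\le n\le n_0.
\]
By \eqref{symbols}, each $\tilde G^{(n)}(t)$ is Gaussian with variance $O(N)$. Sobolev's inequality on unit intervals and Chebyshev's inequality with a high moment give $\Prob(\mathcal G^c)=O(T^{-A})$ for every $A$. Our potential on $I$ is
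\begin{equation}\label{piece}
q=1_{\mathcal G}\,\frac{2\delta}\ell\,\chi\,\Re F(G),
\end{equation}
where $0<\delta<\frac12$. It is smooth and $|q|\le\varepsilon$. Set $\kappa=\frac14\min\{\nu,1\}$.

\begin{proposition}\label{Ppiece}
There is an absolute constant $\delta$ such that the following hold for large $T$, $E\in[-2R,2R]$, $|y|=1$ and $M=M(I,E)$.
\begin{enumerate}
\item $\E S(I,E)^{12}\le C$ and $\E|M\cdot y|^{-2}\le1+CT^{-\kappa}$.
\item There are at least $N/2$ indices $j$, called good, such that $\E|M\cdot y|^{-1}\le1-c$ whenever $|E-E_j|\le1/(10\ell)$.
\item If $|E-E_j|\ge T^{-1/8}$ for all $j$, then $\E\|M\|^{12}\le1+C\Lambda^{-2}+CT^{-\kappa}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We fix $\delta$ at the end of Step 3. Until then, $C$ and $c$ do not depend on $\delta$. Let $U(t,s)$ be the transfer matrix of the resonant system, whose coefficient matrix is
\[
\mathbf W=\begin{pmatrix}0&W\\\overline W&0\end{pmatrix},\qquad W=-i\frac\delta\ell\,\rho\,\chi\,F(G)\,e^{-2i\Phi(t,E)}.
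\]
For an interval $J\subset I$, let $b(J)$ be the $(1,2)$ entry of $U$ across $J$, and let $\Sigma(J)=\sup_{s,t\in J}\|U(t,s)\|$. Write $b=b(I)$ and $\Sigma=\Sigma(I)$. Replacing $\gamma$ by $e^{i\phi}\gamma$ multiplies $b(J)$ by $e^{i\phi}$, and leaves $\Sigma(J)$ and the diagonal of $U$ unchanged.

\emph{Step 1: bounds on $U$.} The derivative with respect to $\gamma$ in a unit direction $h\in\C^N$ is
\begin{equation}\label{duhamel}
\partial_hU(t,s)=\int_s^tU(t,\tau)\,\partial_h\mathbf W(\tau)\,U(\tau,s)\,d\tau.
\end{equation}
Put $\lambda_J=\delta\sqrt{|J|/\ell}$. By Lemma \ref{Lbessel}, $\int_J|\partial_hW|\,dt\le C\lambda_J$. So $\|\partial_hU(t,s)\|\le C\lambda_J\Sigma(J)^2$ for $s,t\in J$. It follows that $1/\Sigma(J)$ and $b(J)/\Sigma(J)^2$ are $C\lambda_J$-Lipschitz functions of $\gamma$. The second has mean zero by the symmetry, and hence
\[
\|b(J)/\Sigma(J)^2\|_4\le C\lambda_J.
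\]
Up to endpoints, every subinterval of $J$ is a disjoint union of dyadic subintervals of $J$, with at most two from each generation $\mathcal D_n$. Thus $\ln\Sigma(J)\le2\sum_n\max_{J'\in\mathcal D_n}|b(J')|$. Since $\Sigma(J')\le\Sigma(J)$, we get
\[
\E\frac{\ln\Sigma(J)}{\Sigma(J)^2}\le C\sum_{n\ge0}2^{n/4}2^{-n/2}\lambda_J\le C\lambda_J.
\]
Let $e(J)=\E[1/\Sigma(J)]$. The function $s^2\ln(1/s)$ is Lipschitz on $[0,1]$, so concentration yields
\[
e(J)^2\ln(1/e(J))\le C\lambda_J\le C\delta.
\]
For small $\delta$ this excludes the value $e(J)=\frac34$. But $e(J)$ is continuous in $J$ and equals $1$ when $J$ is a point. Therefore $e(J)>\frac34$ for all $J$, and concentration gives
\[
\Prob(\Sigma(J)>2)\le e^{-c/\lambda_J^2}.
\]
Let $n_*$ be the least $n$ such that $\Sigma(J)\le2$ for each of the $n$ equal parts $J$ of $I$. Then $\Prob(n_*>n)\le ne^{-cn/\delta^2}$ and $\Sigma\le2^{n_*}$. So for small $\delta$,
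\begin{equation}\label{mom}
\|\Sigma\|_{48}\le\|4^{n_*}\|_{48}\le C.
\end{equation}

\emph{Step 2: comparison of $M$ and $U$.} On $\mathcal G$, write the coefficient matrix of \eqref{sys} as $\mathbf W+\mathbf N$. Note that $F(G)=e^{2i\Phi_0}F(\tilde G)$. So, apart from terms $O(t^{-2})$, the entries of $\mathbf N$ are sums of terms $A(t)e^{il\Phi_0}$ with $l\in\{\pm2,\pm4\}$ and $A^{(n)}=O(\varepsilon T^{n\nu/2})$ for $n\le n_0$. Here $\dot\Phi_0=2v$ is of order $T^\nu$. Integrating by parts $n_0$ times, we obtain, for $s,t\in I$,
\[
\mathbf Q(t):=\int_s^t\mathbf N\,d\tau=O(\omega),\qquad\omega=\varepsilon T^{-\nu}+T^{-1}.
\]
The matrix $(1+\mathbf Q)^{-1}M(t,s)$ solves a system with coefficient matrix
\[
(1+\mathbf Q)^{-1}\big(\mathbf W+(\mathbf W+\mathbf N)\mathbf Q\big)=\mathbf W+O(\omega\varepsilon).
\]
By \eqref{size}, $\omega\le\omega\varepsilon\ell=o(T^{-\kappa})$. Gronwall's inequality gives $\|M(t,s)-U(t,s)\|\le T^{-\kappa}$ for $s,t\in J$ whenever $\Sigma(J)\le2$. Telescoping over the $n_*$ parts bounds the difference on all of $I$ by $n_*3^{n_*}T^{-\kappa}$. Off $\mathcal G$ we have $q=0$ and $\|M\|\le2$. Using \eqref{mom}, we conclude that
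\begin{equation}\label{compare}
\Big\|\sup_{s,t\in I}\|M(t,s)-U(t,s)\|\Big\|_{24}\le CT^{-\kappa}.
\end{equation}
In particular $\|S(I,E)\|_{24}\le C$. We have also shown that $|\int_s^tp\,d\tau|\le T^{-\kappa}$ for every realization.

\emph{Step 3: a lower bound on $b$.} Define $\Delta(E)\ge0$ by
\[
\Delta(E)^2=\frac1\ell\int_I\E\big(\|M(s_1,t;E)-1\|^2+\|M(t,s_0;E)-1\|^2\big)\,dt.
\]
By Lemma \ref{Lbasic}(2) and Step 2, $\Delta$ is $C\ell$-Lipschitz. Let $\Omega=\bigcup_j[E_j-1/\ell,E_j+1/\ell]$.

Since $\E|G|^2=N$, we have $\E Q\le5\delta^2N/\ell$. Apply Proposition \ref{Ptrace}(2) with $\eta=\delta$ to a fixed interval $J\subset I$. Outside the exceptional set, $|M_{22}-1|\le2\delta$, and so $\|M-1\|^2\le C\delta$. Hence
\[
\int_\Omega\Prob\big(\|M(J,E)-1\|^2>C\delta\big)\,dE\le C\delta N/\ell.
\]
The Cauchy--Schwarz inequality and the fourth moment bound for $S$ now give
\[
\int_\Omega\Delta^2\,dE\le C\delta^{1/2}N/\ell.
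\]
Call $j$ good if $\Delta(E)\le\delta^{1/8}$ for all $|E-E_j|\le1/(10\ell)$. If $j$ is not good, the Lipschitz bound shows that the $j$th interval of $\Omega$ contributes at least $c\delta^{3/8}/\ell$ to the last integral. These intervals have bounded overlap. So at most $C\delta^{1/8}N\le N/2$ indices are not good.

Let $j$ be good and $|E-E_j|\le1/(10\ell)$. Gaussian integration by parts gives $\E[\bar\gamma_jb]=\E[\partial b/\partial\gamma_j]$, with the Wirtinger derivative. We compute this derivative by \eqref{duhamel} and replace both factors $U$ by $1$. Since $\|\partial\mathbf W/\partial\gamma_j\|\le C\delta/\ell$, the expected error is at most
\[
C\delta(\Delta(E)+T^{-\kappa})\le C\delta^{9/8}.
\]
The main term is
\[
-i\frac\delta\ell\int_I\rho\,\chi\,\E\Big[\frac{1+\zeta/2}{(1+\zeta)^{3/2}}\Big]e^{i\psi_j}\,dt,\qquad\zeta=\frac{|G|^2}{\Lambda^2N},\quad\psi_j=2\Phi(\cdot,E_j)-2\Phi(\cdot,E).
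\]
Here $\E\zeta\le1$ and $|\psi_j|\le\frac25$, so the main term has modulus at least $c\delta$. We now fix $\delta$ small enough, and obtain $\|b\|_2\ge c$.

\emph{Step 4: negative moments.} Write $U=U(s_1,s_0)$. By the symmetry,
\[
\E|U\cdot y|^{-\sigma}=\E f_\sigma(|b|),\qquad f_\sigma(s)=\frac1{2\pi}\int_0^{2\pi}\big|\sqrt{1+s^2}+se^{i\phi}\big|^{-\sigma}d\phi.
\]
We have $f_2\equiv1$. By the Cauchy--Schwarz inequality, the continuous function $f_1$ satisfies $f_1(s)<1$ for $s>0$. Near a good $E_j$, the bounds $\|b\|_2\ge c$ and $\|b\|_4\le C$ imply $\Prob(c\le|b|\le C)\ge c$. Hence $\E|U\cdot y|^{-1}\le1-c$ there. For $\sigma=1,2$,
\[
\big||M\cdot y|^{-\sigma}-|U\cdot y|^{-\sigma}\big|\le2\max\{\|M\|,\|U\|\}^3\|M-U\|.
\]
Together with \eqref{mom} and \eqref{compare}, this proves (1) and (2).

\emph{Step 5: distant energies.} Suppose $|E-E_j|\ge\eta=T^{-1/8}$ for all $j$. The real differential of $F$ at $G$ differs from the identity by at most $C\zeta$. So for $|h|=1$,
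\[
\partial_hW=W_1+W_2,\qquad W_1=-i\frac\delta\ell\rho\chi\sum_jh_je^{i\psi_j},\qquad|W_2|\le\frac C\ell\zeta\chi|G_h|.
\]
By Lemma \ref{Lbessel}, $W_2$ contributes at most $C\Sigma^2(\ell^{-1}\int_I\zeta^2dt)^{1/2}$ to $|\partial_hb|$. This bound is independent of $h$, and its $L^2$ norm is at most $C\Lambda^{-2}$.

Next, put $V=-\frac\delta\ell\rho\chi\sum_jh_je^{i\psi_j}/\dot\psi_j$. By \eqref{psi} and Lemma \ref{Lbessel},
\[
\int_I|V|\,dt\le\frac C\eta,\qquad\int_I|\dot V-W_1|\,dt\le\frac{C\sqrt N}{\ell\eta}\le\frac{C\varepsilon}\eta.
\]
The $\tau$-derivatives of the factors $U$ in \eqref{duhamel} are bounded by $C\varepsilon\Sigma$. After an integration by parts, $W_1$ therefore contributes at most $C\Sigma^2\varepsilon/\eta\le C\Sigma^2T^{-\kappa}$.

Since $\E b=0$, the Poincar\'e inequality gives $\|b\|_2\le C\Lambda^{-2}+CT^{-\kappa}$. Finally $\|U\|^{12}\le1+C|b|\Sigma^{12}$, so (3) follows from \eqref{mom} and \eqref{compare}.
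\end{proof}

Proposition \ref{Ppiece} acts on only half of the frequencies. We reach the others by iteration. We will use the following inequality. If $J_1,\dots,J_n$ are consecutive intervals carrying independent potentials, then at any fixed real energy
\begin{equation}\label{product}
\E S(J_1\cup\dots\cup J_n)^{12}\le n^2\max_l\big(\E S(J_l)^{12}\big)^2\prod_l\E\|M(J_l)\|^{12}.
\end{equation}
To see this, sum over the choices of the intervals containing $s$ and $t$, and note that every factor is at least $1$.

\begin{proposition}\label{Pblock}
Let $T$ be large, $I\subset[T,2T]$, $\ell=|I|$, $\Lambda\ge1$ and $\emptyset\ne K\subset[-R,R]$. Suppose that
\begin{equation}\label{size2}
\varepsilon_K:=\Lambda\sqrt{N(K,1/\ell)}/\ell\le(T^{-1}\ln T)^{1/2}.
\end{equation}
Then there is a random $q\in C_c^\infty(I)$ with $|q|\le C\varepsilon_K$ such that, for $E\in[-R,R]$, $|y|=1$ and $M=M(I,E)$,
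\begin{enumerate}
\item $\E S(I,E)^{12}\le T^C$ and $\E|M\cdot y|^{-2}\le1+T^{-\kappa/2}$;
\item $\E|M\cdot y|^{-1}\le1-c$ if $E\in K$;
\item $\E S(I,E)^{12}\le C\ln^2T$ and $\E\|M\|^{12}\le\exp(C\Lambda^{-2}+T^{-\kappa/2})$ if $\dist(E,K)\ge T^{-1/8}$.
\end{enumerate}
\end{proposition}
We call this potential a \emph{block for $K$} with window $R$. The three estimates do not depend on the base point.
\begin{proof}
Let $\theta=(3/4)^{1/4}$. For $l\ge0$ put
\[
\ell_l=(1-\theta)\theta^l\ell,\qquad\Lambda_l=\theta^{-l}\Lambda,\qquad r_l=1/(10\ell_l).
\]
Place consecutive intervals $J_l$ of lengths $\ell_l$ in $I$, and start with $K_0=K$. If $K_l\ne\emptyset$, choose a maximal set of $N_l$ points $E_j\in K_l$ with mutual distances greater than $r_l$. On $J_l$ put an independent potential \eqref{piece} with these frequencies and with parameter $\Lambda_l$. Obtain $K_{l+1}$ from $K_l$ by deleting $[E_j-r_l,E_j+r_l]$ for all good $j$. Stop when $K_l$ is empty, and put $q=0$ on the rest of $I$.

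Let $n_l$ be the least number of closed intervals of length $r_l$ that cover $K_l$. Then $N_l\le n_l\le2N_l$. In a minimal cover, distinct good points lie in distinct intervals, and these intervals are deleted entirely. As $r_{l+1}\ge r_l$, we get
\[
n_{l+1}\le n_l-N_l/2\le\tfrac34n_l.
\]
Also $n_0\le CN(K,1/\ell)$. Hence $\Lambda_l\sqrt{N_l}/\ell_l\le C\varepsilon_K$, so that \eqref{size} holds at each step. There are at most $C\ln T$ steps.

Every $E\in K$ is deleted at some step, and $\sum_l\Lambda_l^{-2}\le C\Lambda^{-2}$. On the part of $I$ where $q=0$, we have $S\le1+C/T$. The assertions now follow from Proposition \ref{Ppiece} by conditioning successively on the pieces, with \eqref{product} for the first bound in (3).
\end{proof}

\section{Asymptotic behavior of solutions}\label{Sasy}
We now glue blocks together. The first proposition produces $L^2$ solutions at all energies of a set simultaneously.

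\begin{proposition}\label{Pcreate}
There is an absolute constant $C_*\ge2$ with the following property. Let $0\le d<1$ and $L=C_*/(1-d)$. Let $K\subset[-R,R]$ satisfy $N(K,r)=O(r^{-d})$ as $r\to0$. Let $t_0<t_1<\cdots$, where $t_0$ is large, $t_{n+1}\le2t_n$, and $\sum_nt_n^{-\epsilon}<\infty$ for every $\epsilon>0$.

Suppose that on each $I_n=[t_n,t_{n+1}]$ the potential either vanishes or is a block for a set containing $K$, with $T=t_n$ and window at least $R$. Suppose that the blocks are independent, and that $[t_0,t_n]$ contains at least $L\ln t_n-O(1)$ of them. Then almost surely $K\subset P$.
\end{proposition}
\begin{proof}
Take $t_0$ as the base point, and note that $n=O(t_n^\epsilon)$ for every $\epsilon>0$. By Proposition \ref{Pblock}(1), Lemma \ref{Lbasic}(3) and the Borel--Cantelli lemma, there is an absolute constant $C_0$ such that almost surely
\begin{equation}\label{crude}
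\max_{|E|\le R}S(I_n,E)\le t_n^{C_0}\qquad\text{for all large }n.
\end{equation}
Put $A_n=M(I_n,E)$, $y_0=1$, $y_{n+1}=A_n\cdot y_n$, and
\[
D_n(E)=\max_{0\le j\le l\le n}|y_j|/|y_l|.
\]
The product of the norms $\|A_n\|$ over the intervals where $q=0$ is bounded. So Proposition \ref{Pblock}(1) and (2) give, uniformly for $E\in K$,
\begin{equation}\label{negmom}
\E D_n^2=O(n^2)=O(t_n),\qquad\E|y_n|^{-1}=O(t_n^{-cL}).
\end{equation}

Next we estimate the dependence on $E$. Let $\theta_l=\arg y_l$. Since $A_l$ preserves area,
\begin{align*}
\Big|\partial_E\theta_{l+1}-\frac{|y_l|^2}{|y_{l+1}|^2}\partial_E\theta_l\Big|&\le\|A_l\|\,\|\partial_EA_l\|,\\
\Big|\partial_E\ln\frac{|y_{l+1}|}{|y_l|}\Big|&\le\|A_l\|\,\|\partial_EA_l\|+\|A_l\|^2|\partial_E\theta_l|.
\end{align*}
The first inequality gives $|\partial_E\theta_l|\le D_n^2\sum_{j<l}\|A_j\|\,\|\partial_EA_j\|$ for $l\le n$. Insert this in the second, and use \eqref{crude} and Lemma \ref{Lbasic}(2). We find an absolute constant $C_1$ such that almost surely, for all large $n$,
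\begin{equation}\label{deriv}
\big|\partial_E\ln|y_l|\big|\le t_n^{C_1}D_n^2\qquad(l\le n,\ |E|\le R).
\end{equation}
In particular, $D_n^{-2}$ is $4t_n^{C_1}$-Lipschitz on $[-R,R]$.

Set $\Gamma_1=(C_1+2)/(1-d)$ and $\Gamma_2=\Gamma_1+2C_0+2$. Choose a nonrandom net in $K$ of mesh $\frac18t_n^{-\Gamma_1-C_1}$, with $O(t_n^{d(\Gamma_1+C_1)})$ points. By \eqref{negmom}, the probability that $D_n^{-2}<2t_n^{-\Gamma_1}$ or $|y_n|<2t_n^{\Gamma_2}$ at some point of the net is
\[
O\Big(t_n^{d(\Gamma_1+C_1)}\big(t_n^{1-\Gamma_1}+t_n^{\Gamma_2-cL}\big)\Big)=O(t_n^{-1}),
\]
provided $C_*$ is large enough. Almost surely this happens for only finitely many $n$. For the other large $n$, the Lipschitz bound gives $D_n^2\le t_n^{\Gamma_1}$ on the segment joining any $E\in K$ to the nearest net point. By \eqref{deriv}, $\ln|y_n|$ changes by at most $\frac18$ on that segment. Thus almost surely, for all large $n$ and all $E\in K$,
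\begin{equation}\label{growth}
D_n\le t_n^{\Gamma_1},\qquad|y_n|\ge t_n^{\Gamma_2}.
\end{equation}

We finish by the usual reduction of order. Let $E\in K$ and $e_n=y_n/|y_n|$. Then
\[
A_n\cdot(ie_n)=\Big(c_n+i\frac{|y_n|}{|y_{n+1}|}\Big)e_{n+1},\qquad c_n\in\R,\quad|c_n|\le\|A_n\|.
\]
Consequently the nonzero sequence
\[
\tilde y_n=\Big(\frac i{|y_n|}-|y_n|\sum_{l\ge n}\frac{c_l}{|y_l|\,|y_{l+1}|}\Big)e_n
\]
satisfies $\tilde y_{n+1}=A_n\cdot\tilde y_n$. By \eqref{crude} and \eqref{growth}, for large $n$,
\[
|\tilde y_n|\le2\sum_{l\ge n}t_l^{C_0+\Gamma_1-\Gamma_2}=O(t_n^{-C_0-1}).
\]
By \eqref{crude} again, the corresponding solution of \eqref{sys} is $O(1/t)$. Lemma \ref{Lbasic}(1) shows that $E\in P$.
\end{proof}

The second proposition treats countably many sets and excludes all other energies.

\begin{proposition}\label{Pglue}
Let $g$ be a gauge and $0\le d<1$. Let $K_1\ne\emptyset,K_2,\dots$ be disjoint compact sets, and put $K^j=K_1\cup\dots\cup K_j$. Suppose that $\limsup_{r\to0}g(r)N(K^j,r)<m$ for every $j$. Then there is a random $q\in C^\infty[0,\infty)$ with $a_g(q)\le C(1-d)^{-3/2}\sqrt m$ such that
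\begin{enumerate}
\item for each fixed $j$ and $K'\subset K_j$ with $N(K',r)=O(r^{-d})$, almost surely $K'\subset P$;
\item almost surely $P\subset\bigcup_jK_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L=C_*/(1-d)$, $t_n=e^{n/L}$ and $\Lambda=C_2\sqrt L$, where $C_2$ is a large absolute constant. Choose increasing $R_j\ge j+1$ with $K^j\subset[-R_j,R_j]$. Choose $\eta_j\in(0,1)$, decreasing to $0$, such that $K_1,\dots,K_{j+1}$ have mutual distances greater than $2\eta_j$.

We will select $T_1<T_2<\cdots$ among the $t_n$. Put $q=0$ for $t\le T_1$. On each $I_n\subset[T_j,T_{j+1}]$ put an independent block for $K^j$, with window $R_j$ and parameter $\Lambda$. Since $t_n/L\le|I_n|\le t_n$, these blocks have
\[
\varepsilon_{K^j}\le\frac{\Lambda L\sqrt m}{t_n\sqrt{g(1/t_n)}}=O(t_n^{-1/2})
\]
once $T_j$ is large enough. We take $T_j$ so large that this bound holds, that Proposition \ref{Pblock} applies, and that $T_j^{-1/8}\le\eta_j/2$. This gives the bound on $a_g(q)$. Assertion (1) is Proposition \ref{Pcreate}, applied from $T_j$ onward.

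Suppose that $T_j$ has been chosen, and continue the $j$th stage up to $t_n$. Let $|E|\le R_j$ and $\dist(E,K^j)\ge\eta_j/2$. By \eqref{product} and Proposition \ref{Pblock}(3),
\[
\E S([T_j,t_n],E)^{12}=O\big(n^6e^{Cn/\Lambda^2}\big)=O(t_n),
\]
by the choice of $C_2$. Put
\[
X_j=\{E\in[-j,j]:\dist(E,K^j)\ge\eta_j\}.
\]
Lemma \ref{Lbasic}(3) with $\lambda=t_n^{1/4}$ and Markov's inequality give
\[
\Prob\big(S([T_j,t_n],E)\ge t_n^{1/4}\text{ for some }E\in X_j\big)=O(t_n^{-3/4}).
\]
Choose $T_{j+1}=t_n\ge\exp(T_j^2)$, large enough for the next stage, such that this probability is at most $2^{-j}$.

Almost surely, $S([T_j,T_{j+1}],E)\le T_{j+1}^{1/4}$ on $X_j$ for all large $j$. Suppose that $E$ lies in infinitely many $X_j$. Since $q$ is bounded, every nonzero solution of \eqref{sys} satisfies $|Y(T_j)|\ge e^{-CT_j}$ for large $j$. Along those $j$,
\[
\int_{T_j}^{T_{j+1}}|Y|^2dt\ge\tfrac12e^{-2CT_j}\,T_{j+1}^{1/2}\to\infty,
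\]
so $E\notin P$.

If instead $E$ lies in only finitely many $X_j$, then for each large $j$ there is $l(j)\le j$ with $\dist(E,K_{l(j)})<\eta_j$. The choice of $\eta_j$ forces $l(j+1)=l(j)$. So $l(j)$ is eventually a constant $l$, and $E\in K_l$. This proves (2).
\end{proof}

\section{Proof of Theorems \ref{Tupper}, \ref{Tmain} and \ref{Tneither}}\label{Sproof}

\begin{proof}[\bf Proof of Theorem \ref{Tupper}]
Let $a_g(q)<A<\infty$. Then $q=O(t^{-1/2})$. Since $P$ is an $F_\sigma$ set, it is enough to prove $\Haus^g(K)\le CA^2$ for every $R$ and every compact $K\subset P\cap[-R,R]$.

We use Frostman's lemma in the following form. For each $r_0>0$ there is a finite measure $\mu$ on $K$ such that $\mu(J)\le g(|J|)$ for intervals with $|J|\le r_0$, and $\mu(K)\ge c\inf\sum_lg(|J_l|)$. Here the infimum is over covers of $K$ by intervals of length at most $r_0$. (The dyadic proof of \cite[Theorem 8.8]{Mat}, stopped at scale $r_0$, applies to every gauge.) So it suffices to show that $\mu(K)\le CA^2$.

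Let $B\ge2$, and fix $T$ sufficiently large. By Lemma \ref{Lbasic}(1), every $E\in K$ satisfies
\[
\int_T^{BT}\sum_{n\ge0}B^n\|M(sB^n,T;E)\|^{-2}ds<\infty.
\]
By Fubini's theorem there is $s\in[T,BT]$ such that, for $\mu$-almost every $E$,
\[
\liminf_{n\to\infty}\frac1n\ln\|M(sB^n,s;E)\|\ge\frac12\ln B.
\]
Apply Proposition \ref{Ptrace}(3) to $I=[\tau,B\tau]$ with $\tau=sB^n$. The function $t^2g(1/t)$ is nondecreasing and $\tau\le\ell\le B\tau$. Hence $Q\ell g(1/\ell)\le B^2A^2+o(1)$ as $n\to\infty$. Averaging over $n$ and using Fatou's lemma, we get
\[
\tfrac12\mu(K)\ln B\le C\mu(K)+CB^2A^2.
\]
The choice $\ln B=4C$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Tmain}]
If $K=\emptyset$, take $q=0$. Otherwise let $F_j$ be as in \eqref{cover}. Any disjoint compact sets, each contained in some $F_j$, satisfy the counting hypothesis of Proposition \ref{Pglue}.

(1) Here $N(F_j,r)=O(r^{-d})$, so each $F_j$ is totally disconnected. Write $K=\bigcup_lH_l$, where each $H_l$ is compact and lies in some $F_j$. The set $H_l\setminus\bigcup_{n<l}H_n$ is relatively open in a totally disconnected compact set, and is therefore a countable disjoint union of compact sets. Thus $K$ is a disjoint union of compact sets $K_n$, each contained in some $F_j$. Proposition \ref{Pglue}, with $K'=K_n$ for each $n$, gives $P=K$ almost surely.

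(2) The restriction $\mu$ of $\Haus^g$ to $K$ is a finite Borel measure. By inner regularity there are disjoint compact sets $K_n\subset K$, each contained in some $F_j$, with $K_1\ne\emptyset$ and $\mu(K\setminus\bigcup_nK_n)=0$. Apply Proposition \ref{Pglue} with $d=0$. Almost surely $P\subset K$. Taking $K'=\{E\}$, we see that each $E\in\bigcup_nK_n$ almost surely belongs to $P$. By Fubini's theorem, $\mu(K\setminus P)=0$ almost surely.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Cor}]
Part (1) is Theorem \ref{Tmain}(1) with $g\equiv1$, $d=0$ and $m=2N$. It gives the lower bound in (2) for $d=0$. The upper bound is Theorem \ref{Tupper}.

For $0<d\le1$, let $K\subset[0,1]$ be the self-similar set generated by the two end intervals of length $2^{-1/d}$. Its natural probability measure satisfies $\mu(J)\le6|J|^d$ for all intervals $J$. It also satisfies $\mu(J)\ge\frac14|J|^d$ if $J$ is centered in $K$ and $|J|\le1$. Hence $\Haus^d(K)\ge\frac16$ and $\Pack^d(K)\le4$. Apply Theorem \ref{Tmain}(2) to the dilate of $K$ by the factor $(cA^2)^{1/d}$.
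\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Tneither}]
For a set $\mathcal S$ of positive integers, let
\[
K_{\mathcal S}=\Big\{\sum_{n\in\mathcal S}\epsilon_n2^{-n}:\epsilon_n\in\{0,1\}\Big\}.
\]
The Hausdorff and packing dimensions of $K_{\mathcal S}$ are the lower and upper densities of $\mathcal S$, respectively; see \cite[Chapters 1 and 2]{BP}. Also $N(K_{\mathcal S},2^{-n})\le2^{\#(\mathcal S\cap[1,n])}$.

(1) Choose positive integers with $n_{j+1}\ge\exp(4^{n_j})$. Let $\mathcal S$ consist of the integers in $\bigcup_j(n_{2j},n_{2j+1}]$, and put $K=K_{\mathcal S}$. Then $K$ has Hausdorff dimension zero.

Suppose that $K\subset P$ and $a_d(q)<\infty$. Then $\int_T^\infty q^2dt<\infty$ for a fixed large $T$. By Lemma \ref{Lbasic}(1) and Baire's theorem, there are a constant $B$ and a nonempty relatively open set $K'\subset K$ on which
\[
\int_T^\infty\|M(t,T;E)\|^{-2}dt\le B.
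\]
For each large $j$ there is an interval $J\subset[0,1]$ of length $2^{-n_{2j}}$, all of whose points are within $2^{-n_{2j+1}}$ of $K'$. Put $\tau=\sqrt{n_{2j+1}}$. For $T\le t\le2\tau$, Lemma \ref{Lbasic}(2) gives $\|\partial_EM(t,T;E)\|\le e^{C\tau}$. Hence $\int_\tau^{2\tau}\|M(t,T;E)\|^{-2}dt\le B+1$ on $J$. By Jensen's inequality,
\[
\frac1\tau\int_\tau^{2\tau}\int_J\ln\|M(t,T;E)\|\,dE\,dt\ge2^{-n_{2j}-1}\ln\frac\tau{B+1}.
\]
The right side tends to infinity with $j$. The left side is bounded, by Proposition \ref{Ptrace}(1) and $\|M\|\le2|M_{22}|$. This is a contradiction.

(2) Choose an integer $l$ with $d'=1-1/l>d$. Let $\mathcal S$ consist of the integers in $\bigcup_j((2j)!,(2j+1)!]$ that are not divisible by $l$, and put $K=K_{\mathcal S}$. Then $K$ has packing dimension $d'$, so $\Pack^d(K)=\infty$. Moreover $N(K,r)=O(r^{-d'})$, and $T_j=2^{(2j)!}$ satisfies $N(K,1/T_j)\le T_j^{1/(2j)}$.

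Let $L=C_*/(1-d')$. Partition the $t$-axis by the powers of $2$. For large $j$, subdivide $[T_j,2T_j]$ into $\lceil L\ln(2T_{j+1})\rceil=T_j^{o(1)}$ equal parts. On each part put an independent block for $K$ with $\Lambda=1$, and put $q=0$ elsewhere. These blocks have $\varepsilon_K\le T_j^{-1+o(1)}$, so \eqref{size2} holds and $a_d(q)=0$. Proposition \ref{Pcreate} applies with $d'$ in place of $d$, and gives $K\subset P$ almost surely.
\end{proof}

\end{document}
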